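\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Multivalent functions and polynomial models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A nonconstant analytic function is called {\it $p$-valent} if it takes no
value more than $p$ times, multiplicities being counted. The simplest such
functions in the unit disk $\bD$ are the compositions
\begin{equation}\label{model}
f=P\circ\varphi,
\end{equation}
where $\varphi$ is univalent and $P$ is a polynomial of degree at most $p$.
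For these, questions about multivalent functions turn into questions about
univalent ones. Lyzzaik and Styer \cite{LS}, for instance, approached
Goodman's coefficient conjecture in this way. It is natural to ask how far a
general $p$-valent function is from being of this form.

If \eqref{model} holds in a domain $\Omega$, with $\varphi$ univalent there
and $P$ a polynomial of any degree, then $P$ is called a {\it conformal
model} of $f$ on $\Omega$. We write $d(f,\Omega)$ for the least degree of a
model, and $\bD_r$ for the disk $\{|z|<r\}$. The number $d(f,\Omega)$ does
not increase when $\Omega$ shrinks, and it is unaffected by conformal changes
of variable and by adding constants to $f$. It is at least the valence of $f$
in $\Omega$, and
\begin{equation}\label{lower}
d(f,\Omega)\geq 1+\#\{z\in\Omega\colon f'(z)=0\}.
\end{equation}
Here and below, critical points are counted with multiplicity. The basic
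existence result comes from the description of polynomial lemniscates by
Ebenfelt, Khavinson and Shapiro \cite[Theorems 2.2 and 3.1]{EKS}. Other
proofs are in \cite{Ri1,Yo}.

\begin{theorem}\label{t:EKS}
A finite Blaschke product of degree $n$ has a conformal model of degree $n$
on $\bD$.
\end{theorem}

Lowther and Speyer (cf.\ \cite[\S4]{Ri3}) and Richards \cite{Ri2} proved that
every function analytic on a closed disk has a model there, but gave no bound
for its degree. Richards had conjectured that the least degree equals the
valence, and likewise for rational models of meromorphic functions. Richards
and Younsi \cite{RY} confirmed this when the boundary is mapped onto a Jordan
curve and contains no critical point. They also showed that it fails in
general: there are $2$-valent functions all of whose models have degree as
large as one pleases. This leaves the problem of bounding the degree when
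nothing is assumed about the boundary curve.

One obstruction is visible in \eqref{lower}, since a $p$-valent function may
have more than $p-1$ critical points. The question of how close to the origin
the additional ones can come is an old one, studied by Goodman \cite{Go1}
(cf.\ also \cite{Go2}).

Our main result is that Richards's conjecture for analytic functions becomes
true on a smaller disk, whose radius depends neither on the function nor on
its valence. Every $p$-valent function in $\bD$ satisfies
$$
d(f,\bD_{1/240})\leq p
$$
(Theorem \ref{t:main}). In particular, it has at most $p-1$ critical points
in this disk. We know of no earlier radius independent of $p$ even for this
consequence. On the remaining disks $\bD_r$ the degree is $O(p/(1-r))$, which
is the right order in each of the two variables separately (Theorem
\ref{t:linear}). For functions with bounded derivative we obtain the best
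possible bound for the degree (Theorem \ref{t:jensen}). The rational version
of the conjecture, by contrast, fails on every fixed disk (Proposition
\ref{p:mero}). We have not determined the best constant in place of $1/240$.
It is at most $\sqrt2-1$.

Section \ref{s:curves} builds models from the boundary curve and estimates
their degree. In Section \ref{s:main} these estimates are combined with
Theorem \ref{t:EKS} to prove the main result. The case $p=2$, meromorphic
functions and some open questions are taken up in \S\ref{s:remarks}.

\section{Boundary curves and their models}\label{s:curves}

Let $f$ be analytic on $\overline{\bD}_r$, with $f'\neq0$ on the circle
$|z|=r$. The total absolute curvature of the image of this circle is
$2\pi\kappa(f,r)$, where
\begin{equation}\label{kappa}
\kappa(f,r):=\frac1{2\pi}\int_{|z|=r}\bigl|d\arg\bigl(zf'(z)\bigr)\bigr|
\leq 1+\frac1{2\pi}\int_{|z|=r}|d\arg f'|.
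\end{equation}
By a theorem of Umezawa (cf.\ \cite{Um,Nu}), $\kappa(f,r)$ bounds the valence
of $f$ in $\bD_r$. We need the stronger fact that it bounds the degree of a
model. The method, which is to complete the image surface by rays, comes from
the theory of close-to-convex functions \cite{Ka}. Lyzzaik \cite{Ly1,Ly2}
obtained representations \eqref{model} for multivalent close-to-convex
functions and related classes, and the next proposition should be regarded as
a variant of his results. We prove it in the form that we shall use.

\begin{proposition}\label{p:curv}
If $f$ is analytic on $\overline{\bD}_r$ and $f'\neq0$ on $|z|=r$, then
$d(f,\bD_r)\leq\kappa(f,r)$.
\end{proposition}

\begin{proof}
Let $\nu(\theta)$, $\theta\in\mathbb R$, be a continuous branch of
$\arg(zf'(z))$ at $z=re^{i\theta}$. This is the direction of the outer normal
of the image curve. If $f$ has $k$ critical points in $\bD_r$, then
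$\nu(\theta+2\pi)=\nu(\theta)+2\pi(k+1)$. Hence
\begin{equation}\label{kappaV}
\kappa(f,r)=k+1+\frac V\pi,\quad\text{where }
V:=\int_0^{2\pi}\max(-\nu',0)\,d\theta .
\end{equation}
Put $q:=\lfloor V/\pi\rfloor$. We claim that there are points
$t_0<t_1<\ldots<t_N=t_0+2\pi$ and real numbers $\beta_1,\ldots,\beta_N$ such
that
\begin{equation}\label{transv}
|\nu-\beta_j|<\frac\pi2\quad\text{on }[t_{j-1},t_j],
\end{equation}
and such that, with $\beta_{N+1}:=\beta_1+2\pi(k+1)$, we have
$\beta_{j+1}<\beta_j$ for at most $q$ of the indices $j=1,\ldots,N$.

Let $\theta_0$ be the least zero of $\nu$. Then $\nu\leq\nu(\theta_0)$ to the
left of $\theta_0$, and therefore
\begin{equation}\label{record}
\nu(\theta)\leq\nu(\theta_0+2\pi)\quad\text{for }\theta\leq\theta_0+2\pi.
\end{equation}
Since $V<(q+1)\pi$, there are $\epsilon>0$ and points
$\theta_0<\theta_1<\ldots<\theta_{q+1}=\theta_0+2\pi$ such that the integral
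of $\max(-\nu',0)$ over each $[\theta_l,\theta_{l+1}]$ is at most
$\pi-2\epsilon$. Define
$$
\beta(\theta):=\max_{[\theta_l,\theta]}\nu-\frac\pi2+\epsilon,\quad
\theta_l\leq\theta<\theta_{l+1}.
$$
Then $|\beta-\nu|\leq\pi/2-\epsilon$, and $\beta$ is nondecreasing on each
$[\theta_l,\theta_{l+1})$. Choose a partition $\{t_j\}$ of
$[\theta_0,\theta_0+2\pi]$, with $N\geq3$, which contains all the $\theta_l$
and on whose intervals $\nu$ oscillates by less than $\epsilon$. Set
$\beta_j:=\beta(t_{j-1})$. Then \eqref{transv} holds, and
$\beta_N\leq\beta_{N+1}$ by \eqref{record}. Thus $\beta_{j+1}<\beta_j$ is
possible only if $t_j$ is one of $\theta_1,\ldots,\theta_q$, as claimed.

We now extend the image surface. By \eqref{transv},
$$
\frac{d}{d\theta}\im\bigl(e^{-i\beta_j}f(re^{i\theta})\bigr)
=r|f'(re^{i\theta})|\cos(\nu(\theta)-\beta_j)>0
$$
on $[t_{j-1},t_j]$. Hence $(\theta,s)\mapsto f(re^{i\theta})+se^{i\beta_j}$
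maps $[t_{j-1},t_j]\times[0,\infty)$ homeomorphically onto a closed
half-strip $S_j$, which lies on the outer side of its curved base. Put
$e_j:=1$ if $\beta_{j+1}<\beta_j$, and $e_j:=0$ otherwise. As
$|\beta_{j+1}-\beta_j|<\pi$, the number
$$
\alpha_j:=\beta_{j+1}-\beta_j+2\pi e_j
$$
lies in $[0,2\pi)$. Let $\Sigma_j$ be the closed sector with vertex
$w_j:=f(re^{it_j})$ swept out by the directions from $\beta_j$ to
$\beta_j+\alpha_j$. It is a ray if $\alpha_j=0$.

Take the disjoint union of $\overline{\bD}_r$ and all the $S_j$ and
$\Sigma_j$. Glue the base of $S_j$ to the corresponding arc of $|z|=r$ by
means of $f$. Glue the two sides of $\Sigma_j$ to the sides of $S_j$ and
$S_{j+1}$ that issue from $w_j$, where $S_{N+1}:=S_1$. The resulting surface
$X$ is homeomorphic to the plane. The map $F\colon X\to\bC$ which equals $f$
on $\overline{\bD}_r$ and the inclusion on the other pieces is continuous and
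proper. Any two pieces with a common edge are mapped to opposite sides of its
image. So $F$ is a local homeomorphism away from the critical points of $f$
in $\bD_r$ and the vertices $re^{it_j}$. The angles that the images of
$\overline{\bD}_r$, $S_j$, $\Sigma_j$, $S_{j+1}$ make at $w_j$ add up to
$$
\pi+\Bigl(\frac\pi2+\beta_j-\nu(t_j)\Bigr)+\alpha_j
+\Bigl(\frac\pi2+\nu(t_j)-\beta_{j+1}\Bigr)=2\pi(1+e_j).
$$
Thus $F$ maps a punctured neighborhood of the $j$th vertex onto a punctured
disk as a covering of degree $1+e_j$.

It follows that $X$ carries a complex structure for which $F$ is analytic.
On $\bD_r$ this is the usual structure. There is no proper analytic map
$F\colon\bD\to\bC$: if $Q$ were a polynomial with the same zeros, then $Q/F$
would be analytic in $\bD$ and tend to zero at the boundary. By the
uniformization theorem there is therefore a conformal map $\varphi$ of $X$
onto $\bC$. The entire function $P:=F\circ\varphi^{-1}$ is proper, hence a
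polynomial, and $f=P\circ\varphi$ on $\bD_r$. Since $P$ has $k+\sum e_j$
critical points, its degree is at most $k+1+q$. In view of \eqref{kappaV},
this proves the proposition.
\end{proof}

To apply Proposition \ref{p:curv}, we have to estimate the variation of the
argument of a bounded function.

\begin{proposition}\label{p:var}
Let $g$ be analytic in $\bD$, with $|g|\leq1$.

\smallskip\noindent
{\rm (i)} If $0<r<1$ and $g\neq0$ on $|z|=r$, then
$$
\frac1{2\pi}\int_{|z|=r}|d\arg g|\leq\frac{\log(1/|g(0)|)}{\log(1/r)}.
$$

\noindent
{\rm (ii)} If $\gamma\subset\overline{\bD}_{1/2}$ is a circular arc on which
$g\neq0$, and $|a|\leq1/2$, then
$$
\int_\gamma|d\arg g|\leq48\pi\log\frac1{|g(a)|}.
$$
\end{proposition}

\begin{proof}
By Carath\'eodory's theorem (cf.\ \cite[Ch.\ I, Theorem 2.1]{Ga}), $g$ is a
locally uniform limit of finite Blaschke products, and both inequalities pass
to the limit. Under multiplication the left sides are subadditive and the
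right sides are additive. It therefore suffices to treat a single factor
$g(z)=(z-c)/(1-\bar cz)$. Such a factor maps circles to circles or lines, so
its argument has variation at most $2\pi$ on any circular arc that avoids
$c$.

In (i) we may assume that $c>0$. If $c<r$, the right side exceeds $1$ and we
are done. If $c>r$, write $c=e^{-\tau}$ and $r=e^{-t}$, so that $0<\tau<t$.
The image of $|z|=r$ is the circle with diameter $[g(-r),g(r)]$, a segment of
the negative axis. Its radius, divided by the distance of its center from
$0$, is
$$
\frac{r(1-c^2)}{c(1-r^2)}=\frac{\sinh\tau}{\sinh t}\leq\frac\tau t .
$$
The variation of the argument along this circle is thus at most
$4\arcsin(\tau/t)\leq2\pi\tau/t$, which proves (i).

In (ii) we have
$$
\log\frac1{|g(a)|}\geq\frac{1-|g(a)|^2}2
=\frac{(1-|a|^2)(1-|c|^2)}{2|1-\bar ca|^2}\geq\frac{1-|c|^2}6,
$$
so it is enough to bound the variation by $8\pi(1-|c|^2)$. If $|c|\leq3/4$,
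this number exceeds $2\pi$. If $|c|>3/4$, then $|g'/g|\leq8(1-|c|^2)$ on
$\overline{\bD}_{1/2}$, and the convex arc $\gamma$ has length at most $\pi$.
\end{proof}

We now apply part (i) to a multiple of $f'$ and use \eqref{kappa} and
Proposition \ref{p:curv}. If $f'$ vanishes somewhere on $|z|=r$, we do this
for radii decreasing to $r$. The outcome is a bound for the degree in terms
of the size of the derivative alone.

\begin{theorem}\label{t:jensen}
Let $f$ be analytic in $\bD$, with $|f'|\leq M$ and $f'(0)\neq0$. Then
\begin{equation}\label{jensen}
d(f,\bD_r)\leq1+\frac{\log(M/|f'(0)|)}{\log(1/r)},\quad 0<r<1.
\end{equation}
\end{theorem}

\begin{remark}
The quotient $L$ in \eqref{jensen} is Jensen's bound for the number of
critical points in $\bD_r$, and \eqref{jensen} cannot be improved. Indeed,
prescribe $r$, $M$ and $|f'(0)|$ so that $k<L<k+1$ for an integer $k\geq1$.
Put $c:=r^{L/k}<r$ and let $f'(z)=M\bigl((z-c)/(1-cz)\bigr)^k$. This function
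has the prescribed data, and $d(f,\bD_r)\geq k+1$ by \eqref{lower}.
\end{remark}

We turn to multivalent functions. The examples in \cite{RY} show that the
valence of $f$ in $\bD$ gives no upper bound for $d(f,\bD)$. Two questions
about smaller disks remain.
\begin{enumerate}
\item[(I)] If $f$ is $p$-valent in $\bD$, is $d(f,\bD_r)$ at most a multiple
of $p$, and how does the factor grow as $r\to1$?
\item[(II)] Is there a radius, the same for all $p$, for which the factor can
be taken to be $1$?
\end{enumerate}

For both we use a standard representation. Let $f$ be $p$-valent in $\bD$,
let $m>0$, and put
$$
u(z):=\log^+\frac{|f(z)|}m
=\frac1{2\pi}\int_0^{2\pi}\log\Bigl|\frac{f(z)}m-e^{it}\Bigr|\,dt .
$$
The Riesz measure $\mu=\Delta u/2\pi$ is the average over $t$ of the counting
measures of the roots of $f=me^{it}$. Hence $\mu(\bD)\leq p$. The Green
potential of $\mu$ therefore exists, and
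\begin{equation}\label{riesz}
u(z)=h(z)-\int_{\bD}G(z,a)\,d\mu(a),\quad
G(z,a):=\log\Bigl|\frac{1-\bar az}{z-a}\Bigr|,
\end{equation}
where $h$ is harmonic in $\bD$ and $h\geq u\geq0$. We also write
$M(\rho):=\max_{|z|=\rho}|f(z)|$. With this in hand we can settle (I).

\begin{theorem}\label{t:linear}
If $f$ is $p$-valent in $\bD$, then
\begin{equation}\label{linear}
d(f,\bD_r)\leq\frac{4000\,p}{1-r},\quad 0<r<1.
\end{equation}
On the other hand, for every $r$ sufficiently close to $1$ there is a
$2$-valent function $f$ with $d(f,\bD_r)\geq\log(3/2)/\log(1/r)$.
\end{theorem}

\begin{remark}
The function $z^p$ shows that, for fixed $r$, the order in $p$ is also
correct.
\end{remark}

\begin{proof}
We first show that every $p$-valent function in $\bD$ satisfies
\begin{equation}\label{doubling}
\max_{|z|\leq1/4}|f'|\leq8^{3p}\max_{|z|\leq1/8}|f'|.
\end{equation}
We may assume that $f(0)=0$. Use \eqref{riesz} with $m=M(1/8)$. Then $u$
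vanishes on $\bD_{1/8}$, so $\mu$ has no mass there and
$h(0)=\int\log(1/|a|)\,d\mu(a)\leq p\log8$. By Harnack's inequality,
$u\leq h\leq3p\log8$ on $\overline{\bD}_{1/2}$, that is,
$M(1/2)\leq8^{3p}m$. Now $|f'|\leq4M(1/2)$ on $\overline{\bD}_{1/4}$, and
$8m\leq\max_{|z|\leq1/8}|f'|$. This gives \eqref{doubling}.

In proving \eqref{linear} we may assume, as before, that $f'\neq0$ on
$|z|=r$. Put $\delta:=1-r$, and divide this circle into at most
$8\pi r/\delta+1\leq8\pi/\delta$ arcs of length at most $\delta/4$. Let
$\zeta$ be the midpoint of one of them. The function $f(\zeta+\delta z)$ is
$p$-valent in $\bD$. Hence, by \eqref{doubling}, the function
$$
g(z):=\frac{f'(\zeta+\delta z/4)}{\max_{|\xi-\zeta|\leq\delta/4}|f'(\xi)|}
$$
satisfies $|g(a)|\geq8^{-3p}$ at some point $a\in\overline{\bD}_{1/2}$. In
the variable $z$, our arc lies in $\overline{\bD}_{1/2}$. By Proposition
\ref{p:var}(ii), the variation of $\arg f'$ along it is at most
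$144\pi p\log8$. Summing over the arcs, we get
$$
\kappa(f,r)\leq1+\frac{576\pi p\log8}{\delta}\leq\frac{4000\,p}{\delta},
$$
and \eqref{linear} follows from Proposition \ref{p:curv}.

For the second assertion, consider
\begin{equation}\label{fN}
f_N(z):=z-\frac{3z^N}{2N}.
\end{equation}
It has $N-1$ critical points, all of modulus $\rho_N:=(2/3)^{1/(N-1)}$. We
claim that $f_N$ is $2$-valent in $\bD$ for large $N$. The roots of $f_N=w$
in $\bD$ lie in the disk $D:=\{|z-w|<3/(2N)\}$. If $D\subset\bD_{\rho_N}$,
then $\re f_N'>0$ in $D$ and there is at most one root. Otherwise
$|w|>\rho_N-3/(2N)$, and this bound tends to $1$. As $3<\pi$, for $N$ larger
than an absolute constant the disk $D$ is then seen from the origin under an
angle less than $\pi/N$. So $f_N''(D)$ lies in an open half-plane not
containing $0$. The second divided difference of $f_N$ at three points of
$D$, distinct or not, is one half of an average of $f_N''$ over their convex
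hull. It does not vanish, so there cannot be three roots. This proves the
claim. Finally, take $N:=\lceil\log(3/2)/\log(1/r)\rceil$. Then $\rho_N<r$,
and $d(f_N,\bD_r)\geq N$ by \eqref{lower}.
\end{proof}

\section{Multivalent functions as polynomials}\label{s:main}

We come to the main result, which gives an affirmative answer to (II).

\begin{theorem}\label{t:main}
Let $f$ be $p$-valent in $\bD$. Then there are a polynomial $P$ of degree at
most $p$ and a univalent function $\varphi$ in $\bD_{1/240}$ such that
$f=P\circ\varphi$ in $\bD_{1/240}$.
\end{theorem}

\begin{proof}
We may assume that $f(0)=0$. Put $r:=1/240$ and $m:=M(r)$, and let $\Omega$
be the component of $\{z\in\bD\colon|f(z)|<m\}$ that contains $\bD_r$.

Suppose first that $\Omega$ is relatively compact in $\bD$. By the maximum
principle $\Omega$ is simply connected, and $|f|=m$ on its boundary. If
$\psi$ is a conformal map of $\bD$ onto $\Omega$, then $(f\circ\psi)/m$ is a
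proper map of $\bD$ onto itself. It is thus a finite Blaschke product, and
its degree is at most $p$. Theorem \ref{t:EKS} gives
$d(f,\bD_r)\leq d(f,\Omega)\leq p$.

Suppose from now on that $\Omega$ is not relatively compact in $\bD$. Then it
meets every circle $|z|=\rho$, $0\leq\rho<1$. We claim that this forces
\begin{equation}\label{slow}
\log\frac{M(\rho)}m\leq\frac{2\pi p\sqrt\rho}{1-\rho},\quad 0<\rho<1.
\end{equation}
To prove it, we move the masses in \eqref{riesz} to a single radius, as in
the proof of Beurling's projection theorem (cf.\ \cite[Ch.\ 3]{Ah}). Write
$h_0:=h(0)$ and
$$
u^*(z):=h_0\re\frac{1+z}{1-z}-\int_{\bD}G(z,-|a|)\,d\mu(a).
$$
For $|z|=\rho$ we have
$$
h_0\frac{1-\rho}{1+\rho}\leq h(z)\leq h_0\frac{1+\rho}{1-\rho},\qquad
G(\rho,-|a|)\leq G(z,a)\leq G(-\rho,-|a|),
$$
and consequently
\begin{equation}\label{sandwich}
u^*(-\rho)\leq u(z)\leq u^*(\rho).
\end{equation}
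Since $u$ vanishes somewhere on each circle, $u^*\leq0$ on $(-1,0]$.

We pass to the right half-plane $H$ by $s=(1+z)/(1-z)$. Then $u^*$ becomes
the subharmonic function
$$
U(s)=h_0\re s-\int\log\Bigl|\frac{s+y}{s-y}\Bigr|\,d\lambda(y),
$$
where $\lambda$ is a positive measure on $(0,1]$ of mass at most $p$, and
$U\leq0$ on $(0,1]$. We compare $U$ with $W(s):=h_0\re\sqrt{s^2-1}$, where
the root is analytic off $[-1,1]$ and behaves like $s$ at infinity. The
function $W$ is harmonic and nonnegative in $H\setminus(0,1]$, and extends
continuously by zero to the slit. The upper limit of $U-W$ is nonpositive at
every boundary point of $H\setminus(0,1]$. On the slit this follows from the
upper semicontinuity of $U$. On the imaginary axis and at infinity it follows
from $U\leq h_0\re s$, together with $s-\sqrt{s^2-1}\to0$ as $s\to\infty$. By
the maximum principle,
\begin{equation}\label{UW}
U\leq W\quad\text{in }H.
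\end{equation}
On the positive axis, \eqref{UW} reads
$$
h_0\bigl(x-\re\sqrt{x^2-1}\bigr)
\leq\int\log\Bigl|\frac{x+y}{x-y}\Bigr|\,d\lambda(y).
$$
We integrate this against $dx/x$. Since
$$
\int_0^\infty\bigl(x-\re\sqrt{x^2-1}\bigr)\frac{dx}x=\frac\pi2,\qquad
\int_0^\infty\log\Bigl|\frac{x+y}{x-y}\Bigr|\frac{dx}x=\frac{\pi^2}2,
$$
we obtain $h_0\leq\pi p$. By \eqref{sandwich} and \eqref{UW}, for $|z|=\rho$,
$$
u(z)\leq W\Bigl(\frac{1+\rho}{1-\rho}\Bigr)
=\frac{2h_0\sqrt\rho}{1-\rho}\leq\frac{2\pi p\sqrt\rho}{1-\rho}.
$$
This proves \eqref{slow}.

It remains to turn slow growth into a bound for the degree. As $f(0)=0$,
there is a point $b$ with $|b|\leq r$ and $|f'(b)|\geq m/r$. The disk
$\{|z-b|<2r\}$ contains $\bD_r$, and the disk $\{|z-b|<14r\}$ is contained in
$\bD_{15r}$. Put $R:=19r$. For $|z|<15r$, the Schwarz--Pick inequality in
$\bD_R$ gives
$$
|f'(z)|\leq\frac{R\,M(R)}{R^2-|z|^2}\leq\frac{19\,M(R)}{136\,r}
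\leq\frac{M(R)}{7r}.
$$
We apply Theorem \ref{t:jensen}, with radius $1/7$, to the function
$f(b+14rz)$, and then use \eqref{slow}. We find
$$
d(f,\bD_r)\leq1+\frac{\log\bigl(M(R)/(7m)\bigr)}{\log7}
=\frac{\log\bigl(M(R)/m\bigr)}{\log7}
\leq\frac{2\pi\sqrt R}{(1-R)\log7}\,p .
$$
For $R=19/240$ we have $2\pi\sqrt R/(1-R)<1.93<\log7$. Hence
$d(f,\bD_r)\leq p$ in this case too.
\end{proof}

\begin{remark}\label{r:example}
For even $p$, the radius cannot be taken larger than $\sqrt2-1$. The function
$\theta(z):=4\arctan z$ maps $\bD$ conformally onto the strip
$|\re\theta|<\pi$, in which $\sin\theta$ is $2$-valent. Hence
$$
f(z):=(1-\sin\theta(z))^{p/2}=\Bigl(\frac{z^2+2z-1}{1+z^2}\Bigr)^p
$$
is $p$-valent in $\bD$. It has a critical point of multiplicity $p-1$ at
$\sqrt2-1$ and a simple one at $1-\sqrt2$. By \eqref{lower},
$d(f,\bD_r)\geq p+1$ for all $r>\sqrt2-1$.
\end{remark}

It is worth noting why the proof yields exactly $p$, although most of its
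estimates lose constant factors. A function that really behaves like a
polynomial of degree close to $p$ has a closed level curve around $\bD_r$,
and then Theorem \ref{t:EKS} applies with no loss at all. The estimates are
needed only when there is no such curve. In that case the growth is small
compared with $p$, and the factor $\sqrt\rho$ in \eqref{slow} absorbs the
constants.

Our results also bear on Goodman's question. For $k\geq p$, let $\rho(p,k)$
be the largest radius $\rho\leq1$ such that every $p$-valent function in
$\bD$ has fewer than $k$ critical points in $\bD_\rho$. Theorems
\ref{t:linear} and \ref{t:main} bound this radius from below, by
\eqref{lower}. The function \eqref{fN} with $N=k+1$ bounds it from above.

\begin{corollary}
For all $k\geq p$,
$$
\rho(p,k)\geq\max\Bigl(\frac1{240},\,1-\frac{4000\,p}k\Bigr).
$$
If $p\geq2$ and $k$ is sufficiently large, then $\rho(p,k)\leq(2/3)^{1/k}$.
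Thus, for each $p\geq2$, the exact order of $1-\rho(p,k)$ as $k\to\infty$ is
$1/k$.
\end{corollary}

\section{Further remarks}\label{s:remarks}

We add two results that delimit Theorem \ref{t:main}. The first shows that,
for $p=2$ and as far as critical points are concerned, the example in Remark
\ref{r:example} is extremal.

\begin{proposition}\label{p:two}
We have $\rho(2,2)=\sqrt2-1$.
\end{proposition}

\begin{proof}
By Remark \ref{r:example}, only the lower bound needs proof. Let $f$ be
$2$-valent, with critical points $c_1$ and $c_2$. They are simple, and their
images are distinct, so we may assume that $f(c_1)=1$ and $f(c_2)=-1$. Then
$1-f^2$ has just two zeros, both double. Hence $f=\cos\theta$, where
$\theta=-i\log\bigl(f+i\sqrt{1-f^2}\bigr)$ is analytic in $\bD$. We can
arrange that $\theta(c_1)=0$ and that $\theta(c_2)$ is a positive odd
multiple of $\pi$.

Consider the metric $c|1-w^2|^{-3/4}|dw|=c|\sin\theta|^{-1/2}|d\theta|$,
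where $w=\cos\theta$ and $c$ is chosen so that the segment $-1\leq w\leq1$
has length $1$. By the Schwarz--Christoffel formula, each of the half-planes
$\pm\im w>0$ is isometric to a right isosceles triangle with hypotenuse $1$.
The $w$-plane thus has area $1/2$, and in the metric pulled back by $f$ the
area of $\bD$ is at most $1$.

The real axis and the lines $\re\theta\in\pi\mathbb Z$ cut the $\theta$-plane
into half-strips. Each is isometric to the same triangle, with its hypotenuse
on the real axis. On each triangle let $\eta$ be the distance to the
hypotenuse. Define $\chi:=\eta$ for $\re\theta\leq0$ and $\chi:=1-\eta$ for
$\re\theta\geq\pi$. On the two remaining triangles let $\chi$ be the
orthogonal projection to the hypotenuse, measured from $\theta=0$. These
definitions agree on the lines $\re\theta=0$ and $\re\theta=\pi$, because the
base angles equal $\pi/4$. So $\chi$ is $1$-Lipschitz in our metric. It
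equals $0$ on $(-\infty,0]$ and $1$ on $[\pi,\infty)$.

Let $K$ be the hyperbolic segment from $c_1$ to $c_2$, and let
$\Gamma\subset\bD$ be a rectifiable Jordan curve surrounding $K$. By the
argument principle, $\theta(\Gamma)$ winds around both $0$ and $\theta(c_2)$.
It therefore meets $(-\infty,0]$ and $[\pi,\infty)$, and has length at least
$2$. The family of all such $\Gamma$ thus has extremal length at least $4$.
In other words, the ring $\bD\setminus K$ has modulus at most $1/4$, where
$\{1<|z|<R\}$ has modulus $(\log R)/2\pi$. The modulus of the Gr\"otzsch ring
$\bD\setminus[0,t]$ decreases strictly with $t$ and equals $1/4$ at
$t=1/\sqrt2$ (cf.\ \cite[Ch.\ II, \S2]{LV}). Hence
$|c_1-c_2|/|1-\bar c_1c_2|\geq1/\sqrt2$. For two points of $\bD_r$ this
quantity is less than $2r/(1+r^2)$, which equals $1/\sqrt2$ when
$r=\sqrt2-1$.
\end{proof}

The second result shows that Theorem \ref{t:main} has no counterpart for
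meromorphic functions. Recall that a rational function of degree $p$ has
$2p-2$ critical points on the Riemann sphere $\hat\bC$, multiple poles
included.

\begin{proposition}\label{p:mero}
There is a constant $C$ with the following property. For every sufficiently
large multiple $p$ of $3$, there is a $p$-valent meromorphic function in
$\bD$ with $2p$ critical points in the disk $|z|<Cp^{-2/3}$. On that disk it
has no rational conformal model of degree at most $p$.
\end{proposition}

\begin{proof}
Write $p=3k$ and $n=2k+1$, and let $\omega_1,\omega_2,\omega_3$ be the cube
roots of unity. The polynomials of degree at most $3k+1$ form a space of
dimension $3k+2$. Those divisible by $(\zeta-\omega_j)^n$ form a subspace of
dimension $k+1$. Hence there is a nontrivial relation $F_1+F_2+F_3=0$, with
$F_j$ in the $j$th subspace. Any two of the subspaces meet only in $0$, since
$2n>3k+1$. So $F_1$ and $F_2$ are linearly independent. Their Wronskian has
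degree at most $6k$ and vanishes to order at least $2k$ at each $\omega_j$.
It is therefore a nonzero constant times $(\zeta^3-1)^{2k}$. A common zero of
$F_1$ and $F_2$ would have to be some $\omega_j$, and would raise the order
of vanishing there to at least $n$, so there is none. It follows that
$Q_k:=F_1/F_2$ has degree $p+1$, has local degree $n$ at each $\omega_j$, and
has no other critical points in $\hat\bC$.

The Schwarzian derivative of $Q_k$ has poles only at the $\omega_j$, with
leading terms $\frac12(1-n^2)(\zeta-\omega_j)^{-2}$, and it is
$O(\zeta^{-4})$ at infinity. These conditions determine it, and it equals
$$
\frac{9(1-n^2)}2\,\frac{\zeta}{(\zeta^3-1)^2}.
$$
Define $\epsilon_k>0$ by $\epsilon_k^3=4/(9(n^2-1))$. The Schwarzian
derivative of $Q_k(\epsilon_k\zeta)$ is $-2\zeta/(\epsilon_k^3\zeta^3-1)^2$,
which tends to $-2\zeta$ locally uniformly. A function with Schwarzian
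derivative $S$ is a quotient of two solutions of $y''+\frac12Sy=0$. Hence,
for suitable M\"obius maps $T_k$, the functions
$Y_k(\zeta):=T_k(Q_k(\epsilon_k\zeta))$ converge locally uniformly, in the
spherical metric, to a quotient $Y$ of two independent solutions of Airy's
equation $y''=\zeta y$.

Every nonzero solution of this equation is entire of order $3/2$, and so has
zeros by Hadamard's theorem. Thus $Y(\bC)=\hat\bC$. Since $Y$ is open and
$\hat\bC$ is compact, $Y(\bD_L)=\hat\bC$ for some $L$. Then
$Y_k(\bD_L)=\hat\bC$ for all large $k$, for otherwise a limit of omitted
values would be omitted by $Y$ in $\bD_L$, by Hurwitz's theorem. As $Y_k$ has
degree $p+1$, it takes each value at most $p$ times outside $\bD_L$. So
$f(z):=Y_k(L/z)$ is $p$-valent in $\bD$. Its $2p$ critical points have
modulus $L\epsilon_k=O(p^{-2/3})$.
\end{proof}

Two matters are left open here.
(i) The best radius in Theorem \ref{t:main} that is valid for all $p$ lies
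between $1/240$ and $\sqrt2-1$. Remark \ref{r:example} and Proposition
\ref{p:two} lead one to ask whether $\rho(p,p)=\sqrt2-1$ for every even $p$,
and whether the same radius works for models. We have not proved either
statement. Nor do we claim that \eqref{linear} has the right order when $p$
and $1/(1-r)$ tend to infinity together.

(ii) For meromorphic functions we have only the upper bound of Proposition
\ref{p:mero}. Does every $p$-valent meromorphic function in $\bD$ have a
rational model of degree at most $p$ on a disk $|z|<cp^{-2/3}$, with an
absolute constant $c>0$? The first case in the proof of Theorem \ref{t:main}
has a meromorphic analogue in \cite[Theorem 1]{RY}. What is missing is a
substitute for the second.

\end{document}
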